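\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\minor}[3]{#1\langle #2 \mid #3\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{Persistent Homology Parameterized by Tree-width Using Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to compute the \emph{barcode} of a filtered complex with $n$ cells, parameterized by the \emph{tree-width} $k$ of its Hasse diagram.
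Sparse elimination is fast because it chooses the order of the pivots, whereas a barcode depends on an order prescribed by the input.
Kerber, Sheehy, and Skraba [SODA 2016] combined the two, at the price of separate rank computations for the reported bars.
To our knowledge, no subquadratic bound for the entire barcode was known, even for constant~$k$ or for three-dimensional images.

Bentert, Heeger, and Koana [ESA 2023] made fast matrix multiplication effective for small vertex integrity by collecting small components into groups and eliminating the groups with Schur complements.
We show that the groups can be formed anew throughout a recursion over the filtration.
This gives a deterministic $O(k^{\omega-1} n \log^2 n)$-time algorithm for the barcode of every filtration over every field.
The bound is $O(n\log^2 n)$ for bounded tree-width and $O(n^{1.915})$ for three-dimensional images and well-shaped tetrahedral meshes.
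We also find representative cycles for all bars in $O(k^{\omega-2}n^2)$ time, which is optimal for constant~$k$.
\end{abstract}

\section{Introduction}

Persistent homology is the central tool of topological data analysis.
Its input is a cell complex together with a \emph{filtration}, an order in which the cells are inserted.
Its output is the \emph{barcode}, which records when each homology class appears and when it vanishes.
For $n$ cells, the standard algorithm reduces the boundary matrix in $O(n^3)$ time~\cite{ELZ,ZC}.
Milosavljevi\'c, Morozov, and Skraba~\cite{MMS} improved this to $O(n^\omega)$, where $\omega<2.372$ is the exponent of matrix multiplication~\cite{ADW}.
A subquadratic algorithm for all complexes is not in sight, because computing Betti numbers is already as hard as computing the rank of a sparse matrix~\cite{EP}.

Many complexes of interest, such as voxel grids and finite element meshes, have small separators and hence small tree-width~$k$.
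For the rank, this structure can be exploited by nested dissection~\cite{LRT,AY} and its relatives~\cite{FLSPW}, and $O(k^{\omega-1}n)$ time suffices~\cite{Sol}.
These algorithms eliminate the separators last.
A filtration, however, may jump around the complex arbitrarily, and eliminating in its order destroys sparsity.

In this work, we consider the question of whether small separators nevertheless help to compute barcodes.
It was taken up by Kerber, Sheehy, and Skraba~\cite{KSS}.
They use nested dissection inside the output-sensitive algorithm of Chen and Kerber~\cite{CK}, which locates the bars above a given length through rank computations.
This is efficient if few bars are requested.
The entire barcode can have $\Theta(n)$ bars, and then this approach takes at least quadratic time however small the separators are.
We show that the entire barcode can be computed within the above bound for a \emph{single} rank computation, up to a factor of $O(\log^2 n)$.

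\subparagraph*{Our approach.}
We start from an idea of Bentert, Heeger, and Koana~\cite{BHK}.
In a graph of vertex integrity $k$, removing a small separator leaves many small components.
They collect these into $O(n/k)$ groups of size $O(k)$ and eliminate each group by a Schur complement in $O(k^\omega)$ time.
The grouping is what turns $O(k^\omega n)$ into $O(k^{\omega-1}n)$.

We use the grouping as a way of shrinking subproblems.
Our recursion follows the filtration and ignores the separators.
A subproblem is a Schur complement on $m$ rows and columns that are scattered over the complex.
This matrix may be dense, but it can still be described by linear constraints along the tree decomposition, with $O(k)$ auxiliary variables per tree edge.
Most tree nodes now hold few of the remaining rows and columns.
We merge them until $O(1+m/k)$ groups are left, and merging does not increase the number of auxiliary variables on any edge.
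Thus, the description of a subproblem is proportional to its own size, and splitting all subproblems on one level of the recursion takes $O(k^{\omega-1}n)$ time.

\subparagraph*{Main results.}
We obtain three results, which hold over any field.
Like~\cite{BHK}, we assume that the decomposition is part of the input.

First, we compute the barcode of any filtration deterministically in $O(k^{\omega-1}n\log^2(2+n/k))$ time (Theorem~\ref{thm:barcode}).
For $k\in\Theta(n)$, this is $O(n^\omega)$, so the algorithm is never asymptotically slower than that of~\cite{MMS}.
The algorithm applies to any matrix of tree-width $k$ with any orders on its rows and columns, for which it finds the \emph{rank profile matrix} (Theorem~\ref{thm:pivots}).

Second, we find a representative cycle for every bar in $O(k^{\omega-2}n^2)$ time in total (Theorem~\ref{thm:cycles}), compared with $O(n^\omega)$ for general complexes~\cite{MS}.
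The cycles can have total size $\Omega(n^2)$ even if $k$ is constant.

Third, we apply these results to classes in which the decomposition is easy to find (Corollary~\ref{cor:classes}).
We obtain $O(n\log^2 n)$ time for simplicial complexes whose graph has bounded tree-width.
For three-dimensional images and well-shaped tetrahedral meshes, we obtain $O(n^{(2\omega+1)/3}\log^2 n)\subseteq O(n^{1.915})$ time.
To our knowledge, these are the first subquadratic bounds for arbitrary filtrations on any of these classes.

\subparagraph*{Previous work on special complexes and related techniques.}
Near-linear algorithms are known for graphs and surfaces.
Dey~\cite{Dey} pointed out that nothing faster than matrix multiplication was known for complexes in $\mathbb{R}^3$, and gave an $O(n\log n)$-time algorithm for filtrations by height.
We restrict the complex instead of the filtration.

Several of our ingredients are known from other settings.
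Our descriptions of subspaces are the tree realizations of coding theory~\cite{For,Kas}, and our merging rule follows Frederickson's partition of trees~\cite{Fre}.
Halving the rows and passing to a Schur complement is the usual recursion for dense rank-revealing elimination~\cite{JPS,DPS}.
Recursing over a sequence of operations while shrinking the instance to the elements involved goes back at least to Eppstein~\cite{Epp}.
It also underlies Harvey's matching algorithm~\cite{Har}, which is adapted in~\cite{BHK}.

\section{Preliminaries}
\label{sec:prelim}

We fix a field $\F$.
Field operations and operations on words of $O(\log n)$ bits take unit time.
For a vector $v\in\F^E$ and $X\subseteq E$, we write $v|_X$ for the restriction of $v$ to $X$.
The submatrix of $A$ with rows $X$ and columns $Y$ is $A[X,Y]$.

\subparagraph*{Graph parameters.}
A \emph{tree decomposition} of a graph is a tree with a set $B_t$ of vertices, called a \emph{bag}, at each node $t$.
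Every edge must lie within a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree.
The \emph{width} is the largest bag size minus one, and the \emph{tree-width} is the smallest possible width.
For a matrix $A\in\F^{R\times C}$, we regard $R$ and $C$ as disjoint.
A tree decomposition of $A$ is one of the bipartite graph on $R\cup C$ whose edges are the nonzero entries.
Decompositions of $n$-vertex graphs are given with $O(n)$ nodes, and $1\le k\le n$.

\subparagraph*{Dense linear algebra.}
Let $\omega>2$ be such that $m\times m$ matrices over $\F$ can be multiplied in $O(m^\omega)$ time.
For a matrix with $O(m)$ rows and columns, an echelon form and a basis of the kernel can be computed deterministically in $O(m^\omega)$ time (see, e.g.,~\cite{JPS}).
Consequently, in dimension $O(m)$ we can intersect subspaces, project them onto coordinates, and convert between bases and defining equations in $O(m^\omega)$ time.
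We can also solve $q$ consistent linear systems with a common coefficient matrix in $O(m^\omega+qm^{\omega-1})$ time.

\subparagraph*{Subspaces.}
For a subspace $L\subseteq\F^E$ and disjoint sets $X,Z\subseteq E$, let
\[
  \minor{L}{X}{Z}=\{\, v|_X : v\in L,\ v|_Z=0 \,\}.
\]
We call this a \emph{minor} of $L$.
If $E$ is ordered, then $\first(L)$ is the set of all $e\in E$ that are the first nonzero position of some vector in $L$.
The set $\last(L)$ is defined symmetrically.
To a matrix $A\in\F^{R\times C}$, we associate the subspace
\[
  \Gamma(A)=\{\, v\in\F^{R\cup C} : v|_R=A\,v|_C \,\}.
\]

\subparagraph*{Matrices and pivots.}
Let the rows $R$ and the columns $C$ of $A$ be ordered.
There is a unique set $\Pi(A)\subseteq R\times C$ such that
\begin{equation}\label{eq:pivots}
  \rank A[R',C']=|\Pi(A)\cap(R'\times C')|
  \quad\text{for all prefixes $R'$ of $R$ and $C'$ of $C$,}
\end{equation}
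and it has at most one element in each row and column~\cite{DPS}.
We call its elements \emph{pivots}; they are the nonzero positions of the rank profile matrix.
Adding a multiple of a row to a later row, or of a column to a later column, preserves all ranks in~\eqref{eq:pivots} and hence $\Pi(A)$.

Let $\row(A)$ and $\col(A)$ be the sets of rows and columns that contain a pivot.
By~\eqref{eq:pivots}, these are exactly the rows and columns that are not spanned by earlier ones.
Equivalently,
\begin{equation}\label{eq:profiles}
  \row(A)=\first(\im A) \qquad\text{and}\qquad \col(A)=C\setminus\last(\ker A).
\end{equation}
A \emph{reduction} of $A$ is an upper triangular matrix $V\in\F^{C\times C}$ with unit diagonal such that the following holds.
For each $(r,c)\in\Pi(A)$, column $c$ of $AV$ has its first nonzero entry in row $r$, and all other columns of $AV$ are zero.

\subparagraph*{Complexes and barcodes.}
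A cell complex, for instance a simplicial or cubical one, is given by the nonzero entries of its boundary matrix $D$.
Its \emph{Hasse diagram} has the cells as vertices, with $\sigma$ adjacent to $\tau$ if $\sigma$ occurs in the boundary of $\tau$.
A \emph{filtration} is an order of the cells in which each cell comes after the cells in its boundary.
We order the columns of $D$ by the filtration and the rows by its \emph{reverse}.
The following is standard and is all that we need from topology.

\begin{lemma}[\cite{CEM,dSMV}]\label{lem:pairing}
The barcode has a bar $[\sigma,\tau)$ for each $(\sigma,\tau)\in\Pi(D)$, a bar $[\sigma,\infty)$ for each cell $\sigma$ that occurs in no pivot, and no other bars.
If $V$ is a reduction of $D$ in which each column involves cells of one dimension only, then column $\tau$ of $DV$ is a representative cycle of $[\sigma,\tau)$, and column $\sigma$ of $V$ is one of $[\sigma,\infty)$.
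\end{lemma}

\section{Regrouping a Decomposition}
\label{sec:regroup}

In this section, we describe how subspaces are stored and show that a minor can be brought into a form that is proportional to its own size.

A \emph{$k$-representation} of a subspace $L\subseteq\F^E$ consists of
\begin{itemize}
  \item a tree $T$ of maximum degree at most three,
  \item a partition of $E$ into possibly empty \emph{groups} $E_t$ of size at most $k$, one for each node $t$,
  \item a set $S_e$ of at most $k$ \emph{auxiliary variables} for each edge $e$, where these sets are disjoint from each other and from $E$, and
  \item a basis of a subspace $L_t\subseteq\F^{U_t}$ for each node $t$, where $U_t=E_t\cup\bigcup_{e\ni t}S_e$.
\end{itemize}
We require that $v\in L$ if and only if $v$ extends to an assignment $z$ of all variables with $z|_{U_t}\in L_t$ for every $t$.
Note that $|U_t|\le 4k$.
An element of $E$ belongs to exactly one set $U_t$, and an auxiliary variable belongs to exactly two.

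The representation is \emph{compact} if $T$ has at most $16|E|/k$ nodes in the case $|E|>k$, and a single node in the case $|E|\le k$.
In the latter case it is just a basis of $L$.
We write
\[
  \kappa(m)=m\cdot\min\{m,k\}^{\omega-1}.
\]

\begin{lemma}[regrouping]\label{lem:regroup}
Given a $k$-representation of $L\subseteq\F^E$ with $\nu$ nodes and disjoint sets $X,Z\subseteq E$, we can compute a compact $k$-representation of $\minor{L}{X}{Z}$ in $O(\nu k^\omega)$ time.
If the given representation is compact, then $O(\kappa(|E|))$ time suffices.
\end{lemma}

\begin{proof}
At each node $t$, we replace $L_t$ by $\minor{L_t}{U_t\setminus(E_t\setminus X)}{E_t\cap Z}$ and then $E_t$ by $E_t\cap X$.
Each removed variable occurs at only one node, so the result is a $k$-representation of $\minor{L}{X}{Z}$.
This takes $O(k^\omega)$ time per node.

Call an edge $e=tt'$ \emph{contractible} if $|E_t|+|E_{t'}|\le k$ and at least one of $t,t'$ has degree at most two.
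To contract it, we replace $t$ and $t'$ by one node with the group $E_t\cup E_{t'}$ and the subspace
\[
  \{\, z|_{(U_t\cup U_{t'})\setminus S_e} :
     z\in\F^{U_t\cup U_{t'}},\ z|_{U_t}\in L_t,\ z|_{U_{t'}}\in L_{t'} \,\}.
\]
This is an intersection followed by a projection in dimension $O(k)$, and takes $O(k^\omega)$ time.
The variables of $S_e$ occur at no other node, so the represented subspace stays the same.
The new node has degree at most three, and the sets $S_{e'}$ of the other edges are unchanged.
Hence we still have a $k$-representation.

We contract edges for as long as possible.
There are fewer than $\nu$ contractions, and after each of them only the at most three edges at the new node have to be examined again.
The total time is thus $O(\nu k^\omega)$.

It remains to count the nodes of the final tree.
If $|X|\le k$, then every edge at a leaf is contractible, so a single node remains.
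Let $|X|>k$, in which case there are at least two nodes.
Call a node \emph{heavy} if its group has more than $k/2$ elements.
There are at most $2|X|/k$ heavy nodes.
A node of degree at most two is heavy or adjacent to a heavy node, as its edges would otherwise be contractible.
So there are at most $8|X|/k$ such nodes.
A tree has fewer nodes of degree three than leaves, which gives at most $16|X|/k$ nodes in total.

For the last claim, if $|E|>k$, then $\nu k^\omega\le 16\,\kappa(|E|)$.
If $|E|\le k$, then there are no auxiliary variables and the computation takes place in dimension $|E|$.
\end{proof}

We next construct the representation from which our algorithms start.

\begin{lemma}\label{lem:start}
Given $A\in\F^{R\times C}$ with $n=|R|+|C|$ and a tree decomposition of $A$ of width less than $k$, we can compute a compact $4k$-representation of $\Gamma(A)$ in $O(k^{\omega-1}n)$ time.
\end{lemma}

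\begin{proof}
We first reduce the number of bags.
Root the decomposition and make it binary by copying bags.
The \emph{top} of a vertex is the highest node whose bag contains it.
The \emph{weight} of a set of nodes is the number of vertices whose top lies in the set.
Starting with singleton clusters, we process the non-root nodes bottom-up and merge the cluster of a node into that of its parent if its weight is less than $k$.
Every resulting cluster has weight less than $3k$, and all except that of the root have weight at least $k$.
A vertex in a bag of a cluster either has its top in the cluster or lies in the bag of the highest node of the cluster.
Contracting each cluster and uniting its bags therefore gives a tree decomposition with at most $n/k+1$ bags of size at most $4k$.
We make it binary again, which at most doubles the number of nodes.
All of this takes $O(kn)$ time.

In the new decomposition, let $E_t$ be the set of vertices with top $t$.
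For an edge $e=tt'$, let $S_e$ contain a copy of each vertex of $B_t\cap B_{t'}$.
For $a\in B_t$, define the variable $a^t$ to be $a$ itself if $a\in E_t$, and the copy of $a$ on the edge above $t$ otherwise.
We assign each nonzero entry $A[r,c]$ to the lower of the tops of $r$ and $c$; the bag of this node contains both $r$ and $c$.
The subspace $L_t$ is defined by the following equations, in which $t'$ ranges over the children of $t$:
\begin{align*}
  c^{t'} &= c^t && \text{for } c\in C\cap B_t\cap B_{t'},\\
  r^t &= \sum_{t':\, r\in B_{t'}} r^{t'}+\sum_{c:\, A[r,c]\text{ assigned to }t} A[r,c]\,c^t && \text{for } r\in R\cap B_t.
\end{align*}
The bags containing a vertex form a subtree.
So the first equations say that all copies of $c$ equal $c$.
The second equations then say that $r^t$ is the sum of $A[r,c]\,c$ over the entries of row $r$ assigned to $t$ or its descendants.
At the top of $r$, this reads $r=\sum_c A[r,c]\,c$.
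Hence we have a $4k$-representation of $\Gamma(A)$ with $O(n/k)$ nodes.
Computing the bases and applying Lemma~\ref{lem:regroup} with $X=R\cup C$ and $Z=\emptyset$ takes $O(k^\omega\cdot n/k)$ time.
\end{proof}

From now on, every subspace is stored as a compact representation, and every minor is formed by Lemma~\ref{lem:regroup}.
After applying Lemma~\ref{lem:start}, we write $k$ for $4k$, which affects only constant factors.

\section{Finding Leading Positions}
\label{sec:first}

In this section, we solve the problem for one prescribed order.
By~\eqref{eq:profiles}, this tells us which rows and columns contain a pivot, though not yet how they are paired.

\begin{proposition}\label{prop:first}
Given a compact $k$-representation of $L\subseteq\F^E$ and an order on $E$, we can compute $\first(L)$ and $\last(L)$ in $O(\kappa(m)\log(2+m/k))$ time, where $m=|E|$.
\end{proposition}

\begin{proof}
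By reversing the order, it suffices to consider $\first(L)$.
If $m\le k$, then we have a basis of $L$ and read off $\first(L)$ from its echelon form in $O(m^\omega)$ time.

Otherwise, let $E_1$ consist of the first $\lceil m/2\rceil$ elements and let $E_2=E\setminus E_1$.
If a vector $v\in L$ has $v|_{E_1}\ne0$, then its first nonzero position is that of $v|_{E_1}$.
If $v\neq 0$ and $v|_{E_1}=0$, then it is that of $v|_{E_2}$.
Thus
\[
  \first(L)=\first(\minor{L}{E_1}{\emptyset})\ \cup\ \first(\minor{L}{E_2}{E_1}).
\]
We form both minors and recurse.
A call with $m'$ elements takes $O(\kappa(m'))\subseteq O(k^{\omega-1}m')$ time apart from its recursive calls.
The calls at one depth have disjoint sets of elements, and there are $O(\log(2+m/k))$ depths.
\end{proof}

\section{Barcodes}
\label{sec:barcodes}

This section proves the following three results.
All algorithms are deterministic.

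\begin{theorem}\label{thm:barcode}
Given a complex with $n$ cells, a filtration, and a tree decomposition of the Hasse diagram of width less than $k$, we can compute the barcode over $\F$ in $O(k^{\omega-1}n\log^2(2+n/k))$ time.
\end{theorem}

\begin{theorem}\label{thm:pivots}
Given a matrix $A$ with $n$ rows and columns in total, orders on its rows and columns, and a tree decomposition of $A$ of width less than $k$, we can compute $\Pi(A)$ in $O(k^{\omega-1}n\log^2(2+n/k))$ time.
\end{theorem}

\begin{theorem}\label{thm:cycles}
In the setting of Theorem~\ref{thm:pivots}, we can compute a reduction $V$ of $A$ and the product $AV$ in $O(k^{\omega-2}n^2)$ time.
In the setting of Theorem~\ref{thm:barcode}, we can find representative cycles of all bars within the same time.
\end{theorem}

\paragraph*{Organization.}
Section~\ref{ss:split} shows how the pivots of a matrix are distributed over two matrices of half the size.
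Section~\ref{ss:pivots} turns this into an algorithm and proves Theorems~\ref{thm:barcode} and~\ref{thm:pivots}.
Section~\ref{ss:cycles} proves Theorem~\ref{thm:cycles}.

\subsection{Splitting a matrix}
\label{ss:split}

Subsets of $R$ and $C$ always carry the induced order.
We first dispose of the rows and columns without a pivot.

\begin{lemma}\label{lem:core}
Let $A\in\F^{R\times C}$, $L=\Gamma(A)$, $R_0=\row(A)$, $C_0=\col(A)$, and $A_0=A[R_0,C_0]$.
Then $A_0$ is nonsingular and $\Pi(A_0)=\Pi(A)$.
Moreover,
\[
  \im A=\minor{L}{R}{\emptyset},\qquad
  \ker A=\minor{L}{C}{R},\qquad
  \Gamma(A_0)=\minor{L}{R_0\cup C_0}{C\setminus C_0}.
\]
\end{lemma}

\begin{proof}
Every row outside $R_0$ is spanned by earlier rows in $R_0$, and the same holds for the columns.
Hence $\rank A[R',C']=\rank A[R'\cap R_0,C'\cap C_0]$ for all prefixes $R'$ and $C'$.
By~\eqref{eq:pivots}, we get $\Pi(A_0)=\Pi(A)$.
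In particular, $\rank A_0=|\Pi(A)|=|R_0|=|C_0|$.
The three identities are immediate from the definitions.
\end{proof}

A nonsingular matrix is split by a Schur complement.
The important point for us is that both parts are again minors.

\begin{lemma}\label{lem:split}
Let $A\in\F^{R\times C}$ be nonsingular and $L=\Gamma(A)$.
Let $R_1$ be a prefix of $R$, and set
\[
  R_2=R\setminus R_1,\qquad C_2=\last(\minor{L}{C}{R_1}),\qquad C_1=C\setminus C_2.
\]
Then $A_1=A[R_1,C_1]$ is nonsingular.
With $W=A_1^{-1}A[R_1,C_2]$ and $A_2=A[R_2,C_2]-A[R_2,C_1]\,W$, the following hold.
\begin{enumerate}
  \item[(i)] If $W[c',c]\neq0$, then $c'$ precedes $c$.
  \item[(ii)] The matrix $A_2$ is nonsingular, and $\Pi(A)=\Pi(A_1)\cup\Pi(A_2)$.
  \item[(iii)] $\Gamma(A_1)=\minor{L}{R_1\cup C_1}{C_2}$ and $\Gamma(A_2)=\minor{L}{R_2\cup C_2}{R_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\minor{L}{C}{R_1}=\ker A[R_1,C]$, so $C_1=\col(A[R_1,C])$ by~\eqref{eq:profiles}.
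Since $A[R_1,C]$ has full row rank, $A_1$ is nonsingular.
Each column $c\in C_2$ of $A[R_1,C]$ is a combination of earlier columns in $C_1$.
The coefficients are unique and form column $c$ of $W$, which proves~(i).

For~(ii), subtract from each column $c\in C_2$ of $A$ the corresponding combination of the columns in $C_1$.
By~(i), this preserves the pivots.
It makes the block $(R_1,C_2)$ zero and turns the block $(R_2,C_2)$ into $A_2$.
Next, clear the block $(R_2,C_1)$ by adding multiples of rows in $R_1$ to rows in $R_2$.
This also preserves the pivots, and it changes no other block.
The resulting matrix is nonsingular, and its only nonzero blocks are $A_1$ and $A_2$.
So $A_2$ is nonsingular, and for all prefixes $R'$ and $C'$,
\[
  \rank A[R',C']=\rank A_1[R'\cap R_1,C'\cap C_1]+\rank A_2[R'\cap R_2,C'\cap C_2].
\]
The four intersections are prefixes of $R_1$, $C_1$, $R_2$, and $C_2$.
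Thus $\Pi(A_1)\cup\Pi(A_2)$ satisfies~\eqref{eq:pivots} for~$A$.

The first identity in~(iii) is immediate.
For the second, a vector $v\in L$ has $v|_{R_1}=0$ if and only if $v|_{C_1}=-W\,v|_{C_2}$.
In that case $v|_{R_2}=A_2\,v|_{C_2}$, and $v|_{C_2}$ can be chosen freely.
\end{proof}

\subsection{Finding the pivots}
\label{ss:pivots}

Algorithm~\ref{alg:pivots} applies Lemma~\ref{lem:split} recursively.
It works with representations only and does not form $W$ or $A_2$.

\begin{algorithm}[t]
\caption{Computing the pivots of a nonsingular matrix}
\label{alg:pivots}
\begin{algorithmic}
\Procedure{Pivots}{$L,R,C$}
  \State \textit{Invariant:} $L=\Gamma(A)$ for a nonsingular $A\in\F^{R\times C}$, and $L$ is stored compactly.
  \If{$|R|\le 1$}
    \State \Return $R\times C$
  \EndIf
  \State $R_1\gets$ the first $\lceil |R|/2\rceil$ elements of $R$, and $R_2\gets R\setminus R_1$
  \State $C_2\gets\last(\minor{L}{C}{R_1})$, and $C_1\gets C\setminus C_2$ \Comment{Proposition~\ref{prop:first}}
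  \State $L'\gets\minor{L}{R_1\cup C_1}{C_2}$, and $L''\gets\minor{L}{R_2\cup C_2}{R_1}$ \Comment{Lemma~\ref{lem:regroup}}
  \State \Return \Call{Pivots}{$L',R_1,C_1$} $\cup$ \Call{Pivots}{$L'',R_2,C_2$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pivots}]
We compute $\Gamma(A)$ by Lemma~\ref{lem:start}.
By Lemma~\ref{lem:core}, the image and the kernel of $A$ are minors of $\Gamma(A)$.
So we obtain $R_0$ and $C_0$ from~\eqref{eq:profiles} and Proposition~\ref{prop:first}.
We then form the minor $\Gamma(A_0)$ and call \textsc{Pivots} on it.
By Lemma~\ref{lem:split} and induction, the invariant holds in every call and the output is $\Pi(A_0)=\Pi(A)$.

The steps before the first call take $O(k^{\omega-1}n\log(2+n/k))$ time.
A call with $m$ rows forms three minors of a subspace with $2m$ coordinates and uses Proposition~\ref{prop:first} once.
Apart from its recursive calls, it therefore takes $O(\kappa(m)\log(2+m/k))$ time.
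The calls at depth $i$ have disjoint row sets of size $O(n/2^i)$.
Together they take time
\[
  O\Bigl(n\cdot\min\{k,\,n/2^i\}^{\omega-1}\cdot\log\bigl(2+n/(2^ik)\bigr)\Bigr).
\]
There are $O(\log(2+n/k))$ depths with $n/2^i>k$, and each contributes $O(k^{\omega-1}n\log(2+n/k))$.
The remaining depths form a geometric series with sum $O(k^{\omega-1}n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barcode}]
In each bag, replace every cell by its row and its column of the boundary matrix $D$.
This gives a tree decomposition of $D$ of width less than $2k$.
Theorem~\ref{thm:pivots} computes $\Pi(D)$, which determines the barcode by Lemma~\ref{lem:pairing}.
\end{proof}

\subsection{Finding representative cycles}
\label{ss:cycles}

To obtain a reduction, we undo the Schur complements while returning from the recursion.
This requires solving many linear systems on one representation.

\begin{lemma}\label{lem:extend}
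Suppose that we are given a compact $k$-representation of $L\subseteq\F^E$ with $m=|E|$, a set $X\subseteq E$, and $q\le m$ vectors $u_1,\dots,u_q\in\minor{L}{X}{\emptyset}$.
Then we can find $v_1,\dots,v_q\in L$ with $v_i|_X=u_i$ in $O(k^{\omega-2}m^2)$ time.
\end{lemma}

\begin{proof}
If $m\le k$, then this is dense linear algebra and takes $O(m^\omega)\subseteq O(k^{\omega-2}m^2)$ time.
Otherwise, root the tree.
Let $S^t$ be the set of auxiliary variables on the edge above $t$, with $S^t=\emptyset$ at the root.
For $u\in\F^X$, consider the assignments to the variables of $t$ and its descendants that satisfy the constraints of these nodes and agree with $u$ wherever both are defined.
Let $P_t(u)$ be the set of their restrictions to $S^t$.
Then $P_t(0)$ is a subspace.
Since $u_i$ extends to a vector of $L$, the set $P_t(u_i)$ is nonempty, and so it is a coset $p_{t,i}+P_t(0)$.

We compute $P_t(0)$ and the vectors $p_{t,i}$ bottom-up.
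The set $P_t(u_i)$ consists of the restrictions to $S^t$ of the solutions $z\in\F^{U_t}$ of
\begin{equation}\label{eq:local}
  z\in L_t,\qquad
  z|_{E_t\cap X}=u_i|_{E_t\cap X},\qquad
  z|_{S^{t'}}-p_{t',i}\in P_{t'}(0)\ \text{ for each child $t'$ of $t$}.
\end{equation}
This is a linear system with $O(k)$ unknowns and equations whose coefficient matrix does not depend on $i$.
One solution gives $p_{t,i}$, and the homogeneous system gives $P_t(0)$.

We then proceed top-down.
When we reach $t$, the values on $S^t$ for the $i$-th vector have been chosen and lie in $P_t(u_i)$.
Hence~\eqref{eq:local} has a solution with these values, and we choose one.
Its restriction to $S^{t'}$ lies in $P_{t'}(u_i)$ for each child $t'$, so we can continue.
The chosen solutions agree on shared variables, and their restriction to $E$ is the desired $v_i$.
Each of the $O(m/k)$ nodes takes $O(k^\omega+qk^{\omega-1})$ time, for a total of $O(k^{\omega-2}m^2)$.
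\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We let each call of \textsc{Pivots} also return a reduction of its matrix.
For at most one row, this is the identity matrix.
Otherwise, we use the notation of Lemma~\ref{lem:split}, and we have reductions $V_1$ of $A_1$ and $V_2$ of $A_2$.
We define column $c$ of $V$, denoted by $v$, as follows.

If $c\in C_1$, then $v$ is column $c$ of $V_1$, padded with zeros.
In this case $(Av)|_{R_1}$ is column $c$ of $A_1V_1$.
As $R_1$ is a prefix of $R$, the first nonzero entry of $Av$ lies in the row paired with $c$.

If $c\in C_2$, then let $u$ be column $c$ of $V_2$, and set $v|_{C_2}=u$ and $v|_{C_1}=-Wu$.
By Lemma~\ref{lem:split}(i), $v$ vanishes after position $c$.
Moreover, $(Av)|_{R_1}=0$ and $(Av)|_{R_2}=A_2u$, so again the first nonzero entry of $Av$ lies in the row paired with $c$.
This $v$ is the unique extension of $u$ to a vector of $\ker A[R_1,C]=\minor{L}{C}{R_1}$.
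One application of Lemma~\ref{lem:extend} therefore yields all columns $c\in C_2$.

In both cases $v$ has entry one at position $c$, so $V$ is a reduction.
The additional time in a call with $m$ rows is $O(k^{\omega-2}m^2)$.
This sums to $O(k^{\omega-2}n^2/2^i)$ at depth $i$, and to $O(k^{\omega-2}n^2)$ overall.

Now let $A$ be the input matrix.
We have computed a reduction of the matrix $A_0$ of Lemma~\ref{lem:core}.
For $c\in C_0$, let $v$ be its column $c$, padded with zeros.
By~\eqref{eq:profiles}, the first nonzero entry of $Av$ lies in $R_0$, so it is the first nonzero entry of $A_0\,v|_{C_0}$, as required.
For $c\notin C_0$, let $v$ be the vector of $\ker A$ that agrees on $C\setminus C_0$ with the unit vector at $c$.
It exists, is unique, and vanishes after position $c$, because the columns in $C_0$ are independent and those before $c$ span column $c$.
Lemma~\ref{lem:extend}, applied to $\ker A$, finds all these vectors.
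This completes $V$.
Applying Lemma~\ref{lem:extend} to $\Gamma(A)$ with $X=C$ then gives $AV$.
Since $\log^2(2+n/k)\in O(n/k)$, the time of Theorem~\ref{thm:pivots} is also within $O(k^{\omega-2}n^2)$.

Finally, let $A=D$ be a boundary matrix.
In each column $\tau$ of $V$, we set to zero the entries of the cells whose dimension differs from that of $\tau$.
In column $\tau$ of $DV$, this keeps exactly the entries of the cells of dimension $\dim\tau-1$.
If $(\sigma,\tau)$ is a pivot, then $\sigma$ is such a cell, because $D$ is a direct sum over the dimensions.
So $V$ remains a reduction, and Lemma~\ref{lem:pairing} gives the cycles.
\end{proof}

The quadratic dependence on $n$ is necessary.
Take one vertex, loops $h_1,\dots,h_m$ and $e_1,\dots,e_m$, and $2$-cells $c_j$ with boundary $e_j-e_{j-1}-h_j$, where $e_0=0$.
The Hasse diagram has constant tree-width.
Insert the vertex, then the loops $h_j$, then $e_m,\dots,e_1$, and then $c_1,\dots,c_m$.
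A representative of the bar $[e_j,c_j)$ is a nonzero combination of the boundaries of $c_1,\dots,c_j$ that avoids $e_1,\dots,e_{j-1}$.
It is thus a multiple of $e_j-h_1-\dots-h_j$, and the total size of these cycles is $\Omega(m^2)$.

\section{Images and Meshes}
\label{sec:classes}

In this section, we remove the assumption that a decomposition is given for three classes of complexes.
A \emph{$d$-dimensional image} is the cubical complex of a box in the grid $\mathbb{Z}^d$.
A \emph{well-shaped mesh} is a geometric simplicial complex in $\mathbb{R}^d$ whose maximal simplices have dimension $d$ and aspect ratio bounded by a constant.

\begin{corollary}\label{cor:classes}
Let $d\ge2$ be fixed.
The barcode of an arbitrary filtration of a complex with $n$ cells can be computed
\begin{enumerate}
  \item[(i)] in $O(n\log^2 n)$ time for simplicial complexes whose $1$-skeleton has bounded tree-width,
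  \item[(ii)] in $O(n^{1+(\omega-1)(1-1/d)}\log^2 n)$ time for $d$-dimensional images, and
  \item[(iii)] in the same expected time as in~(ii) for well-shaped meshes in $\mathbb{R}^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, we construct a tree decomposition of the Hasse diagram and apply Theorem~\ref{thm:barcode}.

For~(i), we find a tree decomposition of the $1$-skeleton of constant width in linear time~\cite{Bod}.
We replace each bag by the set of simplices all of whose vertices it contains.
A simplex is a clique, so the bags containing it form a nonempty subtree, and these bags also contain its faces.
The result is a decomposition of the Hasse diagram of constant width.

For~(ii), identify each cell with twice its center.
The cells then become the $n$ integer points of a box, and adjacent cells are at distance one.
Slice the box perpendicular to a longest side.
Each slice has at most $n^{1-1/d}$ points, and the unions of two consecutive slices are the bags of a decomposition of width less than $2n^{1-1/d}$.

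For~(iii), we use the following separator theorem~\cite{HQ}.
Consider $m$ objects in $\mathbb{R}^d$ such that every ball meets $O(1)$ objects whose diameter is at least its own.
Then one can find in expected $O(m)$ time a sphere that meets $O(m^{1-1/d})$ objects and has at most $\gamma m$ objects on either side, for a constant $\gamma<1$.
The $d$-simplices of the mesh satisfy the hypothesis by a volume argument, as they have disjoint interiors and bounded aspect ratio.
We apply the theorem recursively.
The bag of a node of the recursion consists of the simplices cut at this node or at one of its ancestors, together with the $O(1)$ remaining simplices in the case of a leaf.
This is a tree decomposition of the intersection graph of the $d$-simplices, and its width is $O(n^{1-1/d})$ by a geometric sum.
Now assign each cell to one $d$-simplex containing it, and replace each $d$-simplex in a bag by its fewer than $2^{d+1}$ assigned cells.
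Adjacent cells are assigned to equal or intersecting simplices, so we obtain a decomposition of the Hasse diagram of width $O(n^{1-1/d})$.
\end{proof}

For $d=3$, the exponent is $(2\omega+1)/3<1.915$.
For every fixed $d$, it is smaller than $\omega$.

\section{Conclusion}
\label{sec:conclusion}

We showed that the order imposed by a filtration costs at most a factor of $O(\log^2 n)$ over the $O(k^{\omega-1}n)$ bound for elimination along a tree decomposition.
The reason is that the grouping of Bentert, Heeger, and Koana can be repeated after every Schur complement.
This gives barcodes in near-linear time for bounded tree-width and in subquadratic time for three-dimensional images.

Some questions remain.
On a three-dimensional grid, nested dissection computes a single rank in $O(n^{2\omega/3})$ time because its separators shrink in the recursion.
Our subproblems are scattered over the whole grid and do not profit from this, and we do not know whether the barcode admits the smaller bound.
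Our results also do not cover arbitrary complexes in $\mathbb{R}^3$, which need not have small separators.
Finally, we count field operations, which reflects the true cost over the small finite fields used in practice but not over $\mathbb{Q}$.
It would be interesting to obtain comparable bounds on the bit complexity in that case.

\end{document}
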